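\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[A Koebe type estimate for polynomials]{A short proof of a Koebe type estimate for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(z)=z+a_2z^2+\dots+a_Nz^N$ have real coefficients. Dmitrishin, Smorodin and Stokolos proved that
\[
\sup_{a_2,\dots,a_N}\ \min_t\,\{\Re F(e^{it}):\Im F(e^{it})=0\}=-\frac14\sec^2\frac{\pi}{N+2}
\]
and found the unique extremal polynomial. We derive their theorem from the intermediate value theorem and Vieta's formula for the sum of the zeros of one auxiliary polynomial. No reduction to typically real polynomials is needed.
\end{abstract}

\maketitle

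\section{Introduction}

Stabilizing a chaotic system by delayed feedback leads to a question about real polynomials $F(z)=\sum_{j=1}^Na_jz^j$: how close to the origin can the leftmost real point of the curve $F(e^{it})$ be? Under the normalization $F(1)=1$ the answer is $-\tan^2\frac{\pi}{2(N+1)}$ \cite{DK}, and it comes from a polynomial of Suffridge \cite{Su}. The normalization $F'(0)=1$, familiar from the Koebe theorem, gives a different problem.

From now on $N\ge1$, $a_1=1$, the $a_j$ are real, and $F(e^{it})=C(t)+iS(t)$. Put
\begin{align*}
\rho(F)&=\min\{C(t): S(t)=0\},\\
\hat\rho(F)&=\min\{C(t): S\text{ changes sign at }t\}.
\end{align*}
The function $S$ has finitely many zeros in a period and, being odd, changes sign at $0$ and $\pi$. Clearly $\rho\le\hat\rho$.

\begin{problem}\label{p1}
Determine $J_N=\sup_F\rho(F)$ and the optimal polynomial.
\end{problem}

As in \cite{DSS}, \emph{optimal} means maximizing $\hat\rho$, since the supremum of $\rho$ is in general not attained (see Section \ref{rem}).

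Dmitrishin, Smorodin and Stokolos \cite{DSS} (see also \cite{DSS2}) solved Problem~\ref{p1}. The optimal polynomial is
\begin{equation}\label{F0}
F_0(z)=\sum_{j=1}^Na_j^{(0)}z^j,\qquad
a_j^{(0)}=\frac{U'_{N-j+1}\bigl(\cos\frac{\pi}{N+2}\bigr)}{U'_N\bigl(\cos\frac{\pi}{N+2}\bigr)}\,U_{j-1}\Bigl(\cos\frac{\pi}{N+2}\Bigr),
\end{equation}
where $U_{j-1}(\cos t)=\sin jt/\sin t$. According to \cite{So2}, Brandt \cite{B} had earlier found this polynomial and the same bound in the class of univalent polynomials with real coefficients.

The proof in \cite{DSS} has two stages. First, compactness, semicontinuity, a factorization of conjugate polynomials and a variation of zeros show that an optimal polynomial exists and is typically real, that is, $S\ge0$ on $[0,\pi]$. Second, the typically real case is solved through the Fej\'er--Riesz theorem and the spectrum of a five-diagonal matrix pencil. Solyanik \cite[proof of Theorem 1]{So2} recently replaced the second stage by a short quadrature argument. That argument assumes $S\ge0$, so Problem~\ref{p1} still requires the first stage.

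Here both stages are replaced by Lemma~\ref{l1}, which applies directly to an arbitrary $F$. Vieta's formula for the zeros of $p=R+F$ is known to give the bound $-1/N$ (\cite{So1}, \cite[Lemma 1]{DSS}). We apply it to $p(z)-z^{N+2}p(1/z)$ instead. The zeros of this polynomial lie on the unit circle, each at most one step beyond the corresponding root of unity, and the resulting estimate telescopes to the sharp constant.

Locating the zeros of such self-inversive polynomials by following an argument along the circle is a classical device; see \cite{LS} and the references there. The closed form of $F_0$ in Lemma~\ref{l2} is known \cite{DDSS}, and we prove it for completeness. The perturbation of $F_0$ and the coefficient bound used in Section~3 come from \cite{DSS}. The count of zeros that ends the uniqueness proof also appears in \cite{So2}.

\section{Auxiliary results}

We use the notation
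\[
n=N+2,\qquad \theta=\frac{2\pi}{n},\qquad r=\frac1{2+2\cos\theta}=\frac14\sec^2\frac{\pi}{N+2}.
\]
Let $t_k=k\theta$, $1\le k\le m=\lfloor\frac{n-1}2\rfloor$, be the multiples of $\theta$ in $(0,\pi)$, and set $t_{m+1}=\pi$.

\begin{lemma}\label{l1}
Let $R>0$ be such that $\hat\rho(F)>-R$ and $F(e^{it})\ne-R$ for all $t$. Then there are points $0<s_1<\dots<s_m<\pi$ with $s_k\le t_{k+1}$ and
\begin{equation}\label{key}
\frac1r-\frac1R=2\sum_{k=1}^m(\cos s_k-\cos t_{k+1}).
\end{equation}
In particular, $R\ge r$. Moreover, for $1\le k\le m$,
\begin{gather}
S(s_k)\cos\frac{ns_k}2=(R+C(s_k))\sin\frac{ns_k}2,\label{zero}\\
S(t)\ge0\quad\text{whenever } t_k<t<s_k.\label{pos}
\end{gather}
\end{lemma}

\begin{proof}
Put $p=R+F$. The curve $p(e^{it})$, $0\le t\le\pi$, begins and ends on the positive half-axis and avoids the origin. It may touch the negative half-axis, but it does not cross it, because $R+C>0$ wherever $S$ changes sign. Hence it has a continuous argument $\psi(t)$ with $|\psi|\le\pi$ and $\psi(0)=\psi(\pi)=0$. The function $\varphi(t)=nt/2-\psi(t)$ satisfies
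\[
\varphi(0)=0,\qquad \varphi(t_{k+1})\ge k\pi\quad(1\le k<m),\qquad \varphi(\pi)=\frac{n\pi}2>m\pi .
\]
Let $s_k$ be the least positive solution of $\varphi(t)=k\pi$. By the intermediate value theorem these points exist, $0<s_1<\dots<s_m<\pi$, and $s_k\le t_{k+1}$.

Since $\deg p\le n-2$, we have
\[
Q(z):=z^np(1/z)-p(z)=Rz^n+z^{n-1}+\cdots,
\]
so the zeros of $Q$ add up to $-1/R$. On the unit circle
\[
Q(e^{it})=2ie^{int/2}\,|p(e^{it})|\sin\varphi(t).
\]
Thus $Q$ vanishes at $e^{\pm is_1},\dots,e^{\pm is_m}$, at $1$, and, for even $n$, at $-1$. These are all its $n$ zeros. The same list with $t_k$ in place of $s_k$ consists of the $n$th roots of unity, which add up to $0$. Therefore
\[
\frac1R=2\sum_{k=1}^m(\cos t_k-\cos s_k),\qquad\text{while}\qquad
\frac1r=2\sum_{k=1}^m(\cos t_k-\cos t_{k+1})
\]
by telescoping. Subtraction gives \eqref{key}, where every summand is nonnegative.

Equation \eqref{zero} says that $\sin\varphi(s_k)=0$. Finally, if $t_k<t<s_k$, then $\varphi(t)<k\pi<nt/2$. Hence $0<\psi(t)\le\pi$, which gives \eqref{pos}.
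\end{proof}

The second lemma will show that the constant $r$ is sharp.

\begin{lemma}\label{l2}
With $K(z)=z/(1-2z\cos\theta+z^2)$,
\begin{equation}\label{closed}
F_0(z)=K(z)+\frac{2(1-\cos\theta)}{n}\,\frac{1+z}{1-z}\,(1-z^n)K(z)^2 .
\end{equation}
Consequently, $F_0(-1)=-r$, $F_0(1)>0$, and $\Im F_0(e^{it})\ge0$ on $[0,\pi]$.
\end{lemma}

\begin{proof}
Differentiating $U_{n-j-1}(\cos t)=\sin((n-j)t)/\sin t$ at $t=\alpha:=\pi/n$ gives
\[
\sin^3\alpha\;U'_{N-j+1}(\cos\alpha)=\cos\alpha\sin j\alpha+(n-j)\sin\alpha\cos j\alpha .
\]
For $j=1$ the right side is $n\sin\alpha\cos\alpha$. As $\theta=2\alpha$, formula \eqref{F0} becomes
\[
a_j^{(0)}=u_j+\frac{v_j}n,\qquad u_j=\frac{\sin j\theta}{\sin\theta},\qquad v_j=\frac{1-\cos j\theta}{1-\cos\theta}-ju_j .
\]
Use this to define $a_j^{(0)}$ for all $j\ge0$. Then $a_0^{(0)}=a_{n-1}^{(0)}=0$ and $a_{j+n}^{(0)}=v_j/n$, so for $|z|<1$
\[
F_0(z)=\sum_{j\ge0}a_j^{(0)}z^j-z^n\sum_{j\ge0}a_{j+n}^{(0)}z^j
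=\sum_{j\ge0}u_jz^j+\frac{1-z^n}{n}\sum_{j\ge0}v_jz^j .
\]
Summing geometric series, we find $\sum u_jz^j=K$ and
\[
\sum_{j\ge0}v_jz^j=\frac{1+z}{1-z}K-zK'=2(1-\cos\theta)\frac{1+z}{1-z}K^2 .
\]
This proves \eqref{closed}, and hence $F_0(-1)=K(-1)=-r$ and $F_0(1)=3K(1)>0$. For $z=e^{it}$ with $0<t<\pi$, $t\ne\theta$, the value $K(z)$ is real and $\frac{1+z}{1-z}=i\cot\frac t2$. Therefore
\[
\Im F_0(e^{it})=\frac{2(1-\cos\theta)}n\,\cot\frac t2\,(1-\cos nt)\,K(e^{it})^2\ge0.
\]
The remaining values of $t$ follow by continuity.
\end{proof}

\section{The main result}

\begin{theorem}[Dmitrishin, Smorodin, Stokolos]\label{t1}
For every $N\ge1$,
\[
J_N=\max_F\hat\rho(F)=-\frac14\sec^2\frac{\pi}{N+2},
\]
and the maximum is attained only at the polynomial $F_0$ in \eqref{F0}. Moreover, every sequence $F_\nu$ with $\rho(F_\nu)\to J_N$ converges to $F_0$.
\end{theorem}

\begin{proof}
\emph{The value.} The condition $F(e^{it})\ne-R$ in Lemma~\ref{l1} excludes only finitely many $R$. So if $\hat\rho(F)>-r$, the lemma would apply with some $R<r$, which is impossible. Thus $\rho(F)\le\hat\rho(F)\le-r$ for every $F$.

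By Lemma~\ref{l2}, $\hat\rho(F_0)=-r$. For $0<\varepsilon<1$ the polynomial $(1-\varepsilon)F_0(z)+\varepsilon z$ has $S>0$ on $(0,\pi)$, so its value of $\rho$ is $-(1-\varepsilon)r-\varepsilon$. Hence $J_N=-r$.

\smallskip
\emph{Uniqueness.} Fix $F$ with $\hat\rho(F)\ge-r$, and let $R\downarrow r$ in Lemma~\ref{l1}. By \eqref{key}, $s_k\to t_{k+1}$ for every $k$. Then \eqref{pos} gives $S\ge0$ on $[t_1,\pi]$, and \eqref{zero} gives $S(t_k)=0$ for $2\le k\le m$. These zeros lie inside $(t_1,\pi)$, so they are at least double.

If $n$ is even, divide \eqref{zero} with $k=m$ by $s_m-\pi$. In the limit we get $S'(\pi)=\frac n2(r+C(\pi))\ge0$. Since $S\ge0$ just to the left of $\pi$, it follows that $S'(\pi)=0$.

Now $S(t)=\sin t\cdot T(\cos t)$, where $T=\sum_{j=1}^Na_jU_{j-1}$ has degree at most $N-1$. We have found $N-1$ zeros of $T$: double zeros at $\cos t_2,\dots,\cos t_m$ and, for even $n$, a zero at $-1$. They determine $T$ up to a factor, which is fixed by $a_1=1$. So there is only one such $F$, and it is $F_0$.

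\smallskip
\emph{Maximizing sequences.} Let $\rho(F_\nu)\to-r$. For large $\nu$ the curve $2r+F_\nu(e^{it})$ misses $(-\infty,0]$, so by the argument principle $2r+F_\nu$ has no zeros in $|z|\le1$. By Vieta's formulas its $j$th coefficient is at most $2r\binom Nj$ in modulus. The sequence is therefore bounded. Let $F$ be the limit of a subsequence. Each point where $S$ changes sign is a limit of zeros of $\Im F_\nu(e^{it})$ along this subsequence. Hence $\hat\rho(F)\ge-r$, and $F=F_0$.
\end{proof}

\subsection{Remarks}\label{rem}
The proof is complete; the following remarks concern only the formulation of the theorem.

\smallskip
1. For $N\ge3$ we have $2\theta<\pi$, and \eqref{closed} gives
\[
F_0(e^{2i\theta})=\frac1{2(\cos2\theta-\cos\theta)}<-r .
\]
Thus $\rho(F_0)<J_N$, and by Theorem~\ref{t1} the supremum of $\rho$ is not attained. This is why uniqueness is expressed through $\hat\rho$ or through maximizing sequences.

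\smallskip
2. In \cite{DSS} the point $t=0$ is left out of the definition of $\hat\rho$. This changes neither the maximum nor the maximizer. Indeed, suppose only that $C\ge-r$ at the sign changes of $S$ in $(0,\pi]$, and let $R>r$ be close to $r$. Normalize $\psi$ by $\psi(\pi)=0$. As before $|\psi|\le\pi$, so $\varphi(0)\le\pi$. If $\varphi(t)<\pi$ for small $t>0$, the rest of the proof of Lemma~\ref{l1} is unchanged.

Otherwise $\pi<\varphi(t)<2\pi$ for small $t>0$, and we still have the points $s_k\le t_{k+1}$ for $2\le k\le m$. The function
\[
|p(e^{it})|\sin\varphi(t)=R\sin\frac{nt}2+\sum_{j=1}^Na_j\sin\frac{(n-2j)t}2
\]
is $\sin\frac t2$ (for odd $n$) or $\sin t$ (for even $n$) times a real polynomial in $\cos t$ of degree $m$ with positive leading coefficient. The zeros of this polynomial are $\cos s_2,\dots,\cos s_m$ and one more real number $x$. Since $\sin\varphi(t)<0$ for small $t>0$, we have $x\ge1$. The two corresponding zeros of $Q$ add up to $2x$, so \eqref{key} holds with $x$ in place of $\cos s_1$. Then $1/r-1/R\ge2(1-\cos t_2)$, which is false for $R$ close to $r$.

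So the conclusions of Lemma~\ref{l1} hold as $R\downarrow r$, and the uniqueness proof gives $F=F_0$.

\section{The optimization problem in the open disc}

In \cite{DSS2} the problem is posed for the real values of $F$ in $\DD=\{z:|z|<1\}$. That version follows at once.

\begin{corollary}
For every $F$,
\[
\inf\bigl(F(\DD)\cap\RR\bigr)\le-\frac14\sec^2\frac{\pi}{N+2},
\]
with equality if and only if $F=F_0$.
\end{corollary}

\begin{proof}
If $S$ changes sign at $t$, then $\Im F$ vanishes at points of $\DD$ arbitrarily close to $e^{it}$. So the infimum is at most $\hat\rho(F)$, which is less than $-r$ unless $F=F_0$. By Lemma~\ref{l2} and the minimum principle, $\Im F_0>0$ in the upper half of $\DD$. Hence $F_0$ is real in $\DD$ only on $(-1,1)$, where $F_0'(x)=\lim_{y\downarrow0}\Im F_0(x+iy)/y\ge0$. For $F_0$ the infimum is therefore $F_0(-1)=-r$.
\end{proof}

\begin{thebibliography}{9}

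\bibitem{B} M. Brandt, {\it Variationsmethoden f\"ur in der Einheitskreisscheibe schlichte Polynome}. Thesis, Humboldt-Universit\"at, Berlin (1987).

\bibitem{DDSS} J. Dillies, D. Dmitrishin, A. Smorodin, and A. Stokolos, {\it On the Koebe quarter theorem for polynomials}. arXiv:1904.11039.

\bibitem{DK} D. Dmitrishin and A. Khamitova, {\it Methods of harmonic analysis in nonlinear dynamics}, C. R. Math. 351 (2013), pp. 367--370.

\bibitem{DSS} D. Dmitrishin, A. Smorodin, and A. Stokolos, {\it Estimating the Koebe radius for polynomials}. arXiv:1805.06927.

\bibitem{DSS2} D. Dmitrishin, A. Smorodin, and A. Stokolos, {\it An extremal problem for polynomials}, Appl. Comput. Harmon. Anal. 56 (2022), pp. 283--305.

\bibitem{LS} M. N. Lal\'in and C. J. Smyth, {\it Unimodularity of zeros of self-inversive polynomials}. arXiv:1201.0774.

\bibitem{So1} A. Solyanik, {\it Note on the covering theorem for complex polynomials}. arXiv:1410.6772.

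\bibitem{So2} A. Solyanik, {\it Koebe radius for typically real and complex univalent polynomials}. arXiv:2612.10241.

\bibitem{Su} T. J. Suffridge, {\it On univalent polynomials}, J. London Math. Soc. 44 (1969), pp. 496--504.

\end{thebibliography}
\end{document}
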